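\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A Local Gauge Unfixing Formalism for General Second Class Constraints
and the Chern Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for a second class field theory to
be converted into a gauge theory with local generators, local gauge invariant
variables and no extra fields. The condition is that the Dirac bracket of the
linearized theory be local. The result holds for bosonic, translation invariant
systems in any dimension and with any number of constraints, none of which is
assumed to commute with the others or with itself. It is exact for linear
constraints and valid to all orders in the fields for nonlinear ones. In three
space dimensions the conversion can always be made rotation covariant. In two
space dimensions we determine the complete obstruction, which for the Chern
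Simons theory is the signature of the level matrix.
\end{abstract}
\vskip .5cm
\noindent PACS: 11.10.Ef; 11.15.-q\\
Keywords: second class constraints; gauge unfixing; locality

\section{Introduction}
The Chern Simons (CS) theory has second class constraints whose Poisson brackets
are numbers. One half of them can therefore be selected by inspection and used
as gauge generators. This selection is the starting point of the Gauge Unfixing
(GU) formalism of Mitra and Rajaraman \cite{MR} and of Anishetty and
Vytheeswaran \cite{AV}, which, unlike the BFT formalism \cite{BFT} and the
Stueckelberg method \cite{Ly}, adds no variables. Ananias Neto \cite{AN}
improved the GU formalism by making the phase space variables themselves gauge
invariant. He treated two constraints, showed that the new variables reproduce
the Dirac bracket when the discarded constraint vanishes, and applied the method
to the Abelian CS theory. The method was later extended to $2M$ constraints of
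holonomic origin, half of which commute from the beginning \cite{AMT}.

For a general system, finding the commuting half is a recognized difficulty,
usually handled by an assumption on the constraint matrix \cite{Vy,KFRF}. With
finitely many degrees of freedom it can be done near any point, by the theorem
of Maskawa and Nakajima \cite{MN}, and general formulas for observables in the
original phase space are available \cite{LM,BM}. In field theory these arguments
give no control over locality in space \cite{HT}, because they divide by
brackets that are now differential operators. To our knowledge, no general
existence theorem for a local unfixing has been given.

The aim of this work is to decide when a local unfixing exists (Theorem 1) and
when it can respect rotations (Theorem 2). The main step is a canonical form for
invertible skew-adjoint matrices of differential operators in several variables.
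The one variable case is known \cite{Dj}. Our proof adapts the method of
Horrocks and Quillen \cite{Ho,Qu}, which has been used for quadratic forms and
principal bundles on affine space \cite{Knus,Ra}. Here the adjoint reverses the
sign of the variables, so those results do not apply as they stand, and we give
the full argument. Section 2 recalls the improved GU formalism. Section 3 states
and proves our results. Section 4 treats the CS theory and two other examples,
and Section 5 contains the conclusions.

\section{A short account of the improved Gauge Unfixing formalism}
Consider two constraints $\gamma,\chi$, scaled so that $\{\gamma,\chi\}=1$. In
\cite{AN}, $\gamma$ is kept as a generator, $\chi$ is dropped, and each phase
space variable $F$ is replaced by
\begin{equation}
\label{old}
\tilde F=F+\chi\{F,\gamma\}+\frac{1}{2!}\chi^2\{\{F,\gamma\},\gamma\}+\ldots
\end{equation}
Then $\{\tilde F,\gamma\}=0$, and $\{\tilde F,\tilde G\}$ equals the Dirac
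bracket \cite{Dirac} at $\chi=0$.

The construction needs $\{\gamma,\gamma\}=0$. For fields this can fail even with
two constraints. Take, in one space dimension,
\begin{equation}
\label{ex}
\{T_a(x),T_b(y)\}=\Delta_{ab}\,\delta(x-y),\qquad
\Delta=\begin{pmatrix}\partial&1+\partial^2\\
-1-\partial^2&-2\partial-\partial^3\end{pmatrix}.
\end{equation}
Since $\det\Delta=1$, the Dirac bracket is local. However, the bracket of
$\alpha T_1+\beta T_2$ with itself is
$\alpha^2\partial-\beta^2(2\partial+\partial^3)$, so no constant combination of
the constraints can be the generator. In general we must solve a quadratic
equation for a matrix of differential operators.

\section{The local Gauge Unfixing formalism}

\subsection{Statement of the results}
Let $z(x)$, $x\in\mathbb R^d$, be the column of all the (bosonic) fields and
momenta, with $\{z(x),z^T(y)\}=\Omega\,\delta(x-y)$ and $\Omega$ constant and
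invertible. A \emph{local function} is a formal power series in $z$ and its
space derivatives, with constant coefficients and finitely many terms of each
degree in $z$. A \emph{local operator} is a matrix of differential operators
with such coefficients, of finite order at each degree. It has a local inverse
exactly when its value at $z=0$ has one. For columns $F,G$ of local functions we
write $\{F(x),G^T(y)\}=\{F,G\}\,\delta(x-y)$, where
\begin{equation}
\label{br}
\{F,G\}=F'\,\Omega\,G'^\dagger ,
\end{equation}
$F'$ is the linearization of $F$, and $\dagger$ is the formal adjoint. Operators
with constant coefficients are polynomial matrices in $s_i=\partial_i$, and
$X^\dagger(s)=X(-s)^T$.

The system has a Hamiltonian $H$, the integral of a local function, and $N$ local
constraints
\begin{equation}
T=Cz+O(z^2),\qquad \Delta=C\,\Omega\,C^\dagger=-\Delta^\dagger .
\end{equation}
We assume that they are second class at $z=0$, that is, $\det\Delta$ is not the
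zero polynomial. We also assume that they are regular, that is, $C$ has a
polynomial right inverse. Regularity is automatic when $\det\Delta$ is constant.
The symbol $\approx$ means equality up to a local operator acting on $T$. The
Dirac bracket of the linearized theory is the rational matrix
\begin{equation}
\Omega_D=\Omega-\Omega\,C^\dagger\Delta^{-1}C\,\Omega .
\end{equation}
We write $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with
square blocks, and $K(z)=\frac12\int d^dx\,z^T\Omega^{-1}\dot z$.

\medskip\noindent\textbf{Theorem 1.} \emph{The following conditions are
equivalent.}
\begin{itemize}
\item[(a)] \emph{$\Omega_D$ is a differential operator.}
\item[(b)] \emph{$\det\Delta$ is a nonzero constant.}
\item[(c)] \emph{$N=2m$, and there are an invertible local operator $\Lambda$
and local functions $\tilde z\approx z$ such that the two halves $\gamma,\chi$
of $\Lambda T$ satisfy $\{\gamma,\gamma\}\approx0$ and
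$\{\tilde z,\gamma\}\approx0$.}
\end{itemize}
\emph{When they hold, $\Lambda$ can be chosen so that all the following
relations are identities, valid off the constraint surface. First,}
\begin{equation}
\label{can}
\{\gamma,\gamma\}=\{\chi,\chi\}=0,\qquad\{\gamma,\chi\}=1 .
\end{equation}
\emph{Second, with $\delta_\epsilon F=\{F,\int\epsilon^T\gamma\}$, the local
functions}
\begin{equation}
\label{tilde}
\tilde F=\big(e^{\delta_\epsilon}F\big)\big|_{\epsilon=\chi}
\end{equation}
\emph{satisfy}
\begin{equation}
\label{props}
\tilde F=F(\tilde z),\qquad\{\tilde F,\gamma\}=0,\qquad
\{\tilde F,\tilde G\}=\widetilde{\{F,G\}_D},
\end{equation}
\emph{where the Dirac bracket is built with $\gamma,\chi$. Third, up to boundary
terms,}
\begin{align}
\label{action}
\tilde S&\equiv\int dt\,\Big[K(z)-\tilde H-\int d^dx\,\lambda^T\gamma\Big]
\nonumber\\
&=\int dt\,\Big[K(\tilde z)-H(\tilde z)
-\int d^dx\,(\lambda+\dot\chi)^T\gamma\Big].
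\end{align}
\emph{If $T$ is linear, then $\gamma$, $\chi$ and $\tilde z$ are obtained from
$z$ by differential operators of finite order.}

\medskip
Thus the weakest form of local unfixing, condition (c), exists only when the
strongest one does. Under $\delta_\epsilon$ we have $\delta\chi=-\epsilon$, so
$\tilde S$ is gauge invariant with $\delta\lambda=\dot\epsilon$. In the gauge
$\chi=0$ it is the original second class action.

Suppose now that the bracket is rotation invariant and that $T$ transforms
covariantly, in an orthogonal representation $\rho$ of $SO(d)$. We call the
unfixing \emph{covariant} if $\gamma$ and $\chi$ are each a multiplet of $SO(d)$
and $\Lambda$ commutes with rotations. For $d=2$ and $n\ge1$, let $\nu_n$ be the
signature (positive minus negative eigenvalues) of the Hermitian matrix
$i\Delta(0)$ on the subspace of $\mathbb C^N$ where the rotation by $\varphi$
acts as $e^{in\varphi}$.

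\medskip\noindent\textbf{Theorem 2.} \emph{Let the conditions of Theorem 1 hold.
For $d=3$ the unfixing (\ref{can})--(\ref{action}) can always be chosen
covariant. For $d=2$ it can be chosen covariant if and only if all the $\nu_n$
vanish.}

\subsection{The canonical form of the constraint matrix}
The induction below requires more general coefficients. Let $\mathbb K$ be a
field of characteristic zero with an involution $a\mapsto\bar a$, possibly
trivial, extended to polynomials by $\bar s_i=-s_i$. Put $X^\dagger=\bar X^T$.
We write $\Delta\sim\Delta'$ over a ring if $V^\dagger\Delta V=\Delta'$ for a
matrix $V$ over that ring. If $\Delta'$ is invertible, so is $V$. We also put
$\langle v,w\rangle=v^\dagger\Delta w$, and we call a basis \emph{canonical} if
its Gram matrix is $J$.

\medskip\noindent\textbf{Proposition.} \emph{Let $\Delta=-\Delta^\dagger$ be an
invertible $N\times N$ matrix over $\mathbb K[s_1,\dots,s_d]$, with
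$\Delta(0)\sim J$ over $\mathbb K$. Then $\Delta\sim J$ over
$\mathbb K[s_1,\dots,s_d]$.}

\medskip
For $\mathbb K=\mathbb R$ the hypothesis on $\Delta(0)$ is automatic, since
$\Delta(0)$ is antisymmetric and invertible. In particular $N$ is even.

We use the Riemann--Roch formula on the projective line in the following form.
Let $k$ be a field, $s$ a single variable and $\zeta=1/s$. A lattice is a module
$\mathcal L=Vk[[\zeta]]^N$ with $V$ invertible over the Laurent series
$k((\zeta))$. Let $o(\mathcal L)$ be the order of $\det V$ in $\zeta$. The spaces
\[
H^0(\mathcal L)=k[s]^N\cap\mathcal L,\qquad
H^1(\mathcal L)=k((\zeta))^N/(k[s]^N+\mathcal L)
\]
are finite dimensional, and
\begin{equation}
\label{rr}
\dim H^0(\mathcal L)-\dim H^1(\mathcal L)=N-o(\mathcal L).
\end{equation}

\subsubsection*{Step 1. One variable}
We show that every invertible $\Delta=-\Delta^\dagger$ over $\mathbb K[s]$
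satisfies
\begin{equation}
\label{one}
V^\dagger\Delta V=\Delta(0),\qquad V(0)=1,
\end{equation}
for some polynomial $V$. The argument is that of Harder's theorem \cite{Knus}.
For later use we include a symmetry. Suppose that $\mathbb K=\mathbb R$, and that
a compact group has an orthogonal representation $\rho$ and a character
$\sigma=\pm1$ such that $X=\Delta$ obeys
\begin{equation}
\label{cov}
X(\sigma(g)s)=\rho(g)X(s)\rho(g)^{-1}.
\end{equation}
Then we show that $V$ can be chosen to obey (\ref{cov}) too. The group acts on
vectors by $(gv)(s)=\rho(g)v(\sigma(g)s)$. When there is no group, the word
``invariant'' below is to be ignored.

Every invariant submodule $M\subset\mathbb K[s]^N$ has a basis spanning an
invariant vector space. Indeed, let $M_r$ be its elements of degree at most $r$,
and choose an invariant complement of $M_{r-1}+sM_{r-1}$ in each $M_r$. Bases of
these complements generate $M$, and their leading coefficients are linearly
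independent, so together they form a basis.

It is now enough to find a nonzero invariant vector space
$E\subset\mathbb K[s]^N$ on which the form is constant and nondegenerate. For
then the module generated by $E$ splits off orthogonally, and induction on $N$
gives a basis matrix $P$ whose columns span an invariant space and whose Gram
matrix is constant. The matrix $V=PP(0)^{-1}$ satisfies (\ref{one}) and
(\ref{cov}).

Consider the invariant lattices with
$\langle\mathcal L,\mathcal L\rangle\subset\mathbb K[[\zeta]]$. One example is
$\zeta^n\mathbb K[[\zeta]]^N$ with $n$ large. The dual lattice $\mathcal L^*$
contains $\mathcal L$, and $\dim\mathcal L^*/\mathcal L=2o(\mathcal L)$ because
$\det\Delta$ is constant. Choose $\mathcal L$ with $o(\mathcal L)$ minimal, and
let $j\ge0$ be the least integer with $\zeta^j\mathcal L^*\subset\mathcal L$. If
$j\ge2$, then $\mathcal L+\zeta^{j-1}\mathcal L^*$ is a larger lattice of the
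same kind, which is impossible. Hence $2o(\mathcal L)\le N$, and (\ref{rr})
gives $W=H^0(\mathcal L)\ne0$. On $W$ the form takes values in
$\mathbb K[s]\cap\mathbb K[[\zeta]]=\mathbb K$. If it is not zero there, we take
for $E$ an invariant complement of its kernel in $W$.

If the form vanishes on $W$, it vanishes on the direct summand
$\mathbb K(s)W\cap\mathbb K[s]^N$. Let $e$ be a basis matrix of this summand
whose columns transform among themselves by orthogonal matrices. Since $e$ has a
left inverse and $\Delta$ is invertible, there is a polynomial $f$ with
$e^\dagger\Delta f=1$. After averaging over the group, $f$ transforms like $e$.
The replacement
\begin{equation}
\label{ef}
f\to f+\tfrac12\,e\,(f^\dagger\Delta f)
\end{equation}
keeps both properties and makes $f^\dagger\Delta f=0$. The columns of $e$ and
$f$ then span the required $E$.

\subsubsection*{Step 2. Coefficients in a semilocal ring}
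Write $s=s_d$ and $\mathcal B=\mathbb K[s_1,\dots,s_{d-1}]$. Let $\mathcal B_0$
be the subring fixed by the involution, $\mathfrak m$ a maximal ideal of
$\mathcal B_0$, and $\mathcal R$ the Noetherian domain obtained from
$\mathcal B$ by inverting $\mathcal B_0\setminus\mathfrak m$. The maximal ideals
of $\mathcal R$ lie over $\mathfrak m$ and are permuted transitively by the
involution (\cite{AM}, Chapter 5). So, if $\mathfrak r$ is their intersection,
$k=\mathcal R/\mathfrak r$ is either a field or a product of two fields exchanged
by the involution. We prove that, for $\Delta=-\Delta^\dagger$ invertible over
$\mathcal R[s]$,
\begin{equation}
\label{hor}
\Delta\sim J\ \text{over}\ \mathcal R((\zeta))\quad\Longrightarrow\quad
\Delta\sim J\ \text{over}\ \mathcal R[s].
\end{equation}

Let $V^\dagger\Delta V=J$ over $\mathcal R((\zeta))$. Then
$\overline{\det V}\det V$ is a unit of $\mathcal R$. Comparing the lowest terms,
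we see that $\det V$ is a unit of $\mathcal R[[\zeta]]$. Reduce modulo
$\mathfrak r$, and put $\mathcal L=Vk[[\zeta]]^N$ and $W=H^0(\zeta\mathcal L)$.
By (\ref{rr}), $W$ and $H^1(\zeta\mathcal L)$ have the same dimension over each
field factor of $k$. Choose $V$ so that the total dimension of $W$ is minimal. We
claim that $W=0$.

Suppose that $W\neq0$. When $k$ has two factors, both components of $W$ are then
nonzero. To see this, let $\iota$ and $\bar\iota=1-\iota$ be the two idempotents,
and assume $\iota W=0$. Then $\iota H^1(\zeta\mathcal L)=0$. For $w\in W$ and any
$v\in k((\zeta))^N$ it follows that
\[
\langle w,v\rangle=\langle w,\iota v\rangle\in k[s]+\zeta^2k[[\zeta]].
\]
Since $v$ may be multiplied by any power of $\zeta$, this forces $w=0$.

Multiplying each component by a suitable power of $s$, we thus obtain $w\in W$
with $w=\zeta V(v+O(\zeta))$, where $v\in k^N$ is nonzero in every factor. As
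$\langle w,w\rangle$ lies in $k[s]\cap\zeta^2k[[\zeta]]=0$, we have
$v^\dagger Jv=0$.

We next make $v$ the first basis vector, by a constant canonical change of the
columns of $V$. Such a change leaves $\mathcal L$ unaltered. The space
$\mathbb Q^N$ is not a union of two proper subspaces, so there is
$q\in\mathbb Q^N$ with $v^\dagger Jq$ invertible in $k$. Rescale $w$ so that
$v^\dagger Jq=1$, and complete $q$ to a symplectic basis of $\mathbb Q^N$. Lift
$v$ to $\hat v\in\mathcal R^N$ with $\hat v^\dagger Jq=1$. Then
$c=\hat v^\dagger J\hat v$ lies in $\mathfrak r$ and $\bar c=-c$. Therefore
$v_1=\hat v-\frac c2q$ is another lift, with $v_1^\dagger Jv_1=0$ and
$v_1^\dagger Jq=1$. Replace the partner of $q$ in the basis by $v_1$, and each of
the other $N-2$ vectors $b$ by $b-(v_1^\dagger Jb)q$. The result is a basis of
$\mathcal R^N$ with Gram matrix $J$.

We may now assume that the columns $e_i,f_i$ of $V$ satisfy
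$w\in\zeta e_1+\zeta^2\mathcal L$. Since $\bar\zeta=-\zeta$, the substitution
\begin{equation}
e_1\to\zeta e_1,\qquad f_1\to-\zeta^{-1}f_1
\end{equation}
gives another canonical basis, with associated $\mathcal L'$ and $W'$. Any
$w'\in W'$ has the form $af_1+\zeta l$ with $a\in k$ and $l\in\mathcal L$. Then
$\langle w,w'\rangle=-a\zeta+O(\zeta^2)$. This is a polynomial in $s$, so $a=0$
and $w'\in W$. But $w\notin\zeta\mathcal L'$. Hence $W'$ is strictly smaller than
$W$, a contradiction.

Consequently $H^1(\zeta\mathcal L)=0$. The $\mathcal R$-module
\[
\mathcal R((\zeta))^N\big/\big(\mathcal R[s]^N+\zeta V\mathcal R[[\zeta]]^N\big)
\]
is finitely generated, because $\zeta V\mathcal R[[\zeta]]^N$ contains
$\zeta^n\mathcal R[[\zeta]]^N$ for large $n$. Its reduction modulo $\mathfrak r$
is $H^1(\zeta\mathcal L)$, so it vanishes by Nakayama's lemma. We can therefore
write $V=P+\zeta VY$, with $P$ over $\mathcal R[s]$ and $Y$ over
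$\mathcal R[[\zeta]]$. Then
\[
P^\dagger\Delta P=(1-\zeta Y)^\dagger J(1-\zeta Y)=J+O(\zeta).
\]
The left side is polynomial in $s$, so it equals $J$. This proves (\ref{hor}).

\subsubsection*{Step 3. Patching and induction}
We prove the Proposition by induction on $d$, for all fields $\mathbb K$ at once.
The case $d=0$ is the hypothesis. By Step 1, $\Delta(0,\dots,0,s)\sim J$ over
$\mathbb K(s)$. The induction hypothesis for the field $\mathbb K(s)$ gives
$\Delta\sim J$ over $\mathbb K(s)[s_1,\dots,s_{d-1}]$. This ring is contained in
$\mathcal R((\zeta))$ for every $\mathfrak m$. By Step 2, for every
$\mathfrak m$ there is $P(s)$ over $\mathcal R[s]$ with $P^\dagger\Delta P=J$.

We now use Quillen's patching argument \cite{Qu}, displaying only the dependence
on $s$. Take a new variable $\eta$ with $\bar\eta=-\eta$, and define
\[
I=\{a\in\mathcal B_0:\ \Delta(s+a\eta)\sim\Delta(s)\
\text{over}\ \mathcal B[s,\eta]\}.
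\]
The substitutions $\eta\to b\eta$ and $s\to s+b\eta$, with $b\in\mathcal B_0$,
commute with the involution and show that $I$ is an ideal. The matrix
$Z(s,\eta)=P(s+\eta)P(s)^{-1}$ satisfies
$Z^\dagger\Delta(s+\eta)Z=\Delta(s)$ and $Z(s,0)=1$. If
$a\in\mathcal B_0\setminus\mathfrak m$ is a common denominator of its
coefficients, then $Z(s,a\eta)$ has entries in $\mathcal B[s,\eta]$, so $a\in I$.
Hence $I$ lies in no maximal ideal, and $1\in I$. Setting $s=0$ and renaming
$\eta$, we get $\Delta\sim\Delta(s_1,\dots,s_{d-1},0)$. The last matrix is
$\sim J$ by the induction hypothesis, and the Proposition follows.

\subsection{The gauge generators}
Assume (b). The Proposition gives $V$ with $V^\dagger\Delta V=J$. Define
\begin{equation}
B=V^\dagger C,\qquad\theta=Bz,\qquad E=\Omega B^\dagger J^{-1},\qquad
u=z-E\theta .
\end{equation}
Then $\{\theta,\theta\}=B\Omega B^\dagger=J$, $\{u,\theta\}=0$ and
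$\{u,u\}=\Omega_D$. For linear constraints we take $\Lambda=V^\dagger$, and
(\ref{can}) holds.

For nonlinear constraints we remove the higher terms one degree at a time,
starting from $T^{(2)}=V^\dagger T$. Suppose that
$T^{(r)}=\theta+h+O(z^{r+1})$, with $h$ homogeneous of degree $r\ge2$. Since
$z=u+E\theta$,
\begin{equation}
h(z)=h(u)+M\theta,\qquad M=\int_0^1d\tau\;h'\big|_{u+\tau E\theta}\;E ,
\end{equation}
and $M$ is a local operator of degree $r-1$. Introduce
\begin{equation}
X=\Big\{\,\cdot\,,\int d^dx\;\theta^TJ^{-1}h(u)\Big\}.
\end{equation}
This derivation raises the degree by $r-1$, and $X\theta=h(u)$ because $u$
commutes with $\theta$. So $e^{-X}$ is a well defined local canonical
transformation, and
\begin{equation}
T^{(r+1)}\equiv e^{-X}\big[(1-M)T^{(r)}\big]=\theta+O(z^{r+1}).
\end{equation}
If $T^{(r)}=\Phi_r(\Lambda_rT)$, with $\Phi_r$ canonical, then $T^{(r+1)}$ has
the same form, with $\Phi_{r+1}=e^{-X}\Phi_r$ and
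$\Lambda_{r+1}=(1-\Phi_r^{-1}(M))\Lambda_r$. Each degree is modified only
finitely many times. In the limit we obtain a local canonical transformation
$\Phi$ and an invertible local operator $\Lambda=V^\dagger+O(z)$ such that
\begin{equation}
\Phi(\Lambda T)=\theta .
\end{equation}
Therefore $\{\Lambda T,\Lambda T\}=J$, which is (\ref{can}).

\subsection{The gauge invariant variables and the action}
The $n$-th term of (\ref{tilde}) has degree at least $n$, so $\tilde F$ is a
local function. The definition (\ref{tilde}) and the Dirac bracket are built from
Poisson brackets and from $\gamma,\chi$, so $\Phi$ carries them to the
corresponding objects built from $\theta$. Moreover, a flow generated by a local
functional $Y$ changes $K$ by $-\dot Y$ and a total time derivative. So $\Phi$
changes $K$ only by a total time derivative. It is therefore enough to check
(\ref{props}) and (\ref{action}) for $\gamma=B_1z$ and $\chi=B_2z$, where
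$B_1,B_2$ are the two halves of $B$.

In this case $\delta_\epsilon z=\Omega B_1^\dagger\epsilon$. Hence
$\tilde F=F(\tilde z)$, with
\begin{equation}
\label{zt}
\tilde z=z+\Omega B_1^\dagger\chi=u+\Omega B_2^\dagger\gamma .
\end{equation}
Since $\gamma$ commutes with $u$ and with itself, the last expression gives
$\{\tilde z,\gamma\}=0$ and $\{\tilde z,\tilde z\}=\{u,u\}=\Omega_D$. The chain
rule in (\ref{br}) then gives (\ref{props}). Next insert
$z=\tilde z-\Omega B_1^\dagger\chi$ in $K$. Using $B_1\tilde z=\gamma$ and
$B_1\Omega B_1^\dagger=0$, we find, up to a total time derivative,
\[
K(z)=K(\tilde z)+\int d^dx\,\chi^T\dot\gamma ,
\]
which gives (\ref{action}). In particular (b) implies (c).

Mixed systems need no separate treatment. Let $\psi$ be further constraints, such
that $\{\psi,\psi\}_D$ and $\{\psi,H\}_D$ are combinations of $\psi$ and $T$. We
have $\tilde\gamma=\gamma$ and $\tilde\chi=0$. So, by (\ref{props}), the
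constraints $\tilde\psi,\gamma$ and the Hamiltonian $\tilde H$ form a first class
system.

\subsection{Necessity of the condition}
Clearly (b) implies (a). Conversely, if $\Omega_D$ is polynomial, so is
$C^\dagger\Delta^{-1}C$. Multiplying by the right inverse of $C$ and by its
adjoint, we see that $\Delta^{-1}$ is polynomial, which is (b).

Now assume (c). Let $\Lambda_0$ be the value of $\Lambda$ at $z=0$, and let
$B_1,B_2$ be the halves of $\Lambda_0C$. The linear part of $\tilde z$ is
$z+aB_1z+bB_2z$, with $a,b$ polynomial matrices. At $z=0$ the two weak equations
in (c) become
\[
B_1\Omega B_1^\dagger=0,\qquad
\Omega B_1^\dagger+b\,(B_2\Omega B_1^\dagger)=0 .
\]
By regularity, $\Omega B_1^\dagger$ has a polynomial left inverse. So the square
matrix $B_2\Omega B_1^\dagger$ has one too, and is invertible. The matrix
$\Lambda_0\Delta\Lambda_0^\dagger$ then has a vanishing diagonal block and
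invertible off-diagonal blocks, and (b) follows. This completes the proof of
Theorem 1.

\subsection{Rotation covariance}
Let $d=2$ or $3$. We show that a covariant unfixing exists if and only if
\begin{center}
$(*)$\quad $\Delta(0)$ vanishes on an invariant $m$-dimensional subspace of
$\mathbb R^{2m}$.
\end{center}
The condition is necessary, since the first $m$ rows of $\Lambda_0(0)$ span such
a subspace. Conversely, assume $(*)$. Applying the construction (\ref{ef}) to the
constant matrix $\Delta(0)$, we can arrange that $\Delta(0)=J$ and
$\rho=\rho_1\oplus\rho_1$. Sections 3.3 and 3.4 involve no choice other than that
of $V$. So it is enough to find a polynomial $V$ with $V^\dagger\Delta V=J$ which
is covariant, that is, $V(gs)=\rho(g)V(s)\rho(g)^{-1}$. We solve the problem on
an axis and then correct the solution at the origin, in the spirit of the work of
Kraft and Schwarz on actions with one dimensional quotient \cite{KS}.

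Fix a unit vector $\mathbf n$. The rotations with $g\mathbf n=\sigma(g)\mathbf n$,
$\sigma=\pm1$, form a group $\mathcal G$, which is $\mathbb Z_2$ for $d=2$ and
$O(2)$ for $d=3$. From now on $s$ is the coordinate along $\mathbf n$. The
restriction of a covariant matrix to this axis determines the matrix, and obeys
(\ref{cov}).

There is an integer $r_0$ such that every monomial $s^rX_r$ obeying (\ref{cov}),
with $r\ge r_0$, is the restriction of a covariant polynomial. Indeed,
$g\mathbf n\mapsto\rho(g)X_r\rho(g)^{-1}$ is a well defined function on the unit
sphere, of parity $(-1)^r$. It contains only harmonics of degree $\ell\le r_0$,
where $r_0$ is the highest spin in $\rho\otimes\rho$. Multiplying each harmonic
polynomial by $(\sum_is_i^2)^{(r-\ell)/2}$ gives the extension.

Step 1 provides on the axis a polynomial $V_1$ obeying (\ref{cov}), with
$V_1^\dagger\Delta V_1=J$ and $V_1(0)=1$. On the other hand, the binomial series
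$S=(J^{-1}\Delta)^{-1/2}$ is a covariant formal power series. It satisfies
$S^\dagger=JSJ^{-1}$, and hence $S^\dagger\Delta S=J$. So on the axis
$Q=V_1^{-1}S$ obeys (\ref{cov}), $Q^\dagger JQ=J$ and $Q(0)=1$.

Suppose that we find a polynomial $Q_1$ obeying (\ref{cov}), with
$Q_1^\dagger JQ_1=J$ and $Q_1=Q+O(s^{r_0})$. The terms of $V_1Q_1$ of degree
below $r_0$ are those of $S$, so they extend covariantly. The higher terms extend
by the previous remark. The extension $V$ satisfies $V^\dagger\Delta V=J$ on the
axis, and hence everywhere.

We construct $Q_1$ one order at a time. If $Q=1+X+O(s^{r+1})$, with $X$ of degree
$r\ge1$, then
\[
X=\begin{pmatrix}a&b\\c&-a^\dagger\end{pmatrix},\qquad
b^\dagger=b,\quad c^\dagger=c ,
\]
where the blocks obey (\ref{cov}) for $\rho_1$. It suffices to write $X$ as a sum
of matrices $Y$ of this same form with $Y^2=0$. For then each $1+Y$ preserves
$J$, and dividing $Q$ by their product raises $r$. Such matrices are
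\begin{equation}
\label{nil}
\begin{pmatrix}0&b\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\c&0\end{pmatrix},\qquad
\begin{pmatrix}bp&b\\-pbp&-pb\end{pmatrix},
\end{equation}
where $p$ is any constant symmetric matrix commuting with $\rho_1(\mathcal G)$.
So we only need to write $a$ as a sum of products $bp$ with $b^\dagger=b$.

Let $p_i$ be the projectors of an orthogonal decomposition of $\rho_1$ into
irreducible representations of $\mathcal G$. For $i\ne j$,
\[
p_iap_j=(p_iap_j+p_ja^\dagger p_i)\,p_j
\]
has the required form. The diagonal blocks $p_iap_i$ have size one or two. By
(\ref{cov}), such a block is a multiple of $s^r$ times the identity for even $r$.
For odd $r$ it is zero or a multiple of
$s^r\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In every case it
is self-adjoint, so $p_iap_i=(p_iap_i)p_i$ also has the required form. This
proves that $(*)$ is sufficient.

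It remains to examine $(*)$. The real irreducible representations of $SO(3)$
commute only with real scalars. So, for $d=3$, $\Delta(0)$ is a direct sum over
the spins $j$ of matrices $1_{2j+1}\otimes\omega_j$, with $\omega_j$
antisymmetric and invertible. Choosing a Lagrangian subspace for each $\omega_j$
gives $(*)$. For $d=2$ the same choice can be made in the scalar sector. In the
sector of helicity $\pm n$, the real invariant subspaces correspond to the
complex subspaces of helicity $n$. Condition $(*)$ asks for one of half the
dimension on which the nondegenerate Hermitian form $i\Delta(0)$ vanishes. It
exists exactly when $\nu_n=0$. This proves Theorem 2.

\section{The Chern Simons Theory and two other examples}
Let $\kappa$ be a nondegenerate invariant symmetric form on a Lie algebra, the
level matrix. The CS Lagrangian is
\begin{equation}
L=\int d^2x\,\Big[\tfrac12\big(A_2^T\kappa\dot A_1-A_1^T\kappa\dot A_2\big)
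+A_0^T\kappa F_{12}\Big],
\end{equation}
where $F_{12}=\partial_1A_2-\partial_2A_1+[A_1,A_2]$. We regard $A_0$ as the
multiplier of the constraint $\psi=F_{12}$. The second class constraints are
\begin{equation}
T_1=\pi^1-\tfrac12\kappa A_2,\qquad T_2=\pi^2+\tfrac12\kappa A_1,\qquad
\Delta=\begin{pmatrix}0&-\kappa\\ \kappa&0\end{pmatrix}.
\end{equation}
As in the Abelian case \cite{AN}, we may take $\gamma=-\kappa^{-1}T_1$ and
$\chi=T_2$. Eq.(\ref{zt}) gives $\tilde A_1=A_1-\kappa^{-1}T_2$ and
$\tilde A_2=A_2$. By (\ref{props}), the constraints $F_{12}(\tilde A)$ have the
same algebra as $F_{12}(A)$ has in the Dirac bracket. Up to a total time
derivative,
\[
\pi^{1T}\dot A_1+\pi^{2T}\dot A_2
=-\tilde A_1^T\kappa\dot{\tilde A}_2-\gamma^T\kappa\dot A_1 ,
\]
and therefore
\begin{equation}
\tilde S=S_{CS}[A_0,\tilde A_1,\tilde A_2]
-\int d^3x\,(\lambda+\kappa\dot A_1)^T\gamma .
\end{equation}
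The fields $\gamma$ and $\lambda+\kappa\dot A_1$ are auxiliary, and $\chi$ does
not appear. So the unfixed action is the CS action of the invariant fields, for
any gauge algebra. The comparison of the Lagrangians in \cite{AN} used an
equation of motion, and none is needed here.

This choice of $\gamma$ singles out a direction in the plane, and Theorem 2 tells
us when that is unavoidable. The constraints $T_i$ are vectors, and on the
subspace of helicity one $i\Delta$ is $\pm\kappa$. Hence \emph{the CS theory has
a rotation covariant local unfixing if and only if $\kappa$ has signature zero}.
For a definite $\kappa$, which includes the model of \cite{AN}, no covariant
choice exists, even if derivatives of any order and nonlinear terms are allowed.
For BF theories one exists.

The CS kinetic term is the simplest member of the family
$-\frac12\int\dot\phi^T\Delta\phi$, whose constraints
$T=\pi+\frac12\Delta\phi$ have the bracket matrix $\Delta$. Thus every
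skew-adjoint matrix occurs, and the full strength of the real case of the
Proposition is needed for Theorem 1. For the matrix (\ref{ex}), a solution is
\begin{equation}
\gamma=T_2+\partial T_1,\qquad\chi=-T_1-\tfrac12\partial\gamma .
\end{equation}
Indeed $\{\gamma,T_1\}=-1$ and $\{\gamma,T_2\}=-\partial$, from which (\ref{can})
follows.

Our last example shows that, for nonlinear constraints, Theorem 1 cannot hold
over the whole constraint surface, even in mechanics. Take canonical pairs
$q,p\in\mathbb R^3$ and $\phi,\pi\in\mathbb R^4$. Regard $\phi,\pi$ as
quaternions and $q$ as an imaginary quaternion, and impose the six constraints
\begin{equation}
|q|^2-1,\qquad q\cdot p,\qquad\pi+\tfrac12q\phi .
\end{equation}
Their bracket matrix has determinant $4$ at every point of the constraint
surface. Three independent first class combinations, defined globally, would span
a Lagrangian subbundle of the bundle of constraint differentials. By a standard
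argument, that bundle would be the complexification of a real one, and its first
Chern number on the sphere $p=\phi=\pi=0$ would vanish. On this sphere, however,
the bundle is the sum of a trivial plane and of $\mathbb R^4$ with the complex
structure $v\mapsto qv$. The latter splits into the two line bundles
$qv=\pm vi$, which are isomorphic through $v\mapsto vj$. The unit vectors of the
first form the Hopf fibration $v\mapsto viv^{-1}$. The Chern number is therefore
$\pm2$, and no global unfixing exists.

\section{Conclusions}
We have shown that a regular, translation invariant, bosonic second class system
has a local unfixing exactly when its linearized Dirac bracket is local. This is
decided by one determinant. When the condition holds, the generators can be made
Abelian, the invariant variables realize the Dirac bracket off the constraint
surface, and the action keeps its form. The series (\ref{old}) thus applies to
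all such systems, with any number of constraints. Rotation covariance can always
be kept in three space dimensions, and in two it is obstructed only by the
integers $\nu_n$. For nonlinear constraints our result is a statement about
formal power series in the fields, and we do not claim convergence or a bound on
the number of derivatives that is uniform in the order. Fermionic constraints and
manifest Lorentz covariance are not treated here.

\end{document}
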